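\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\MDLO}{\mathsf{MDLO}}
\newcommand{\UDLO}{\mathsf{UDLO}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dist}{dist}

\title{O-Minimal Metric Structures Beyond Discrete Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that o-minimality in continuous logic cannot be reduced to tame discrete model theory. There is an o-minimal theory of ultrametric dense linear orders, in a finite language, which is not interpretable in any discrete NIP theory, even using hyperimaginaries. It comes from an amalgamation theorem for o-minimal expansions of the real field.

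We also show that the main structure theorems of o-minimality have continuous versions, valid in every o-minimal theory of metric dense linear orders. Definable predicates are generated by those that are monotone in all variables at once, and in a countable language, type spaces over nonempty countable sets are cubes. Cell decomposition, triangulation and finiteness of topological types follow, each up to an arbitrarily small error.
\end{abstract}

\tableofcontents

\section{Introduction}

In classical, or \emph{discrete}, logic, o-minimality is a condition on definable sets in one variable. Its importance comes from what it implies in several variables: cell decomposition \cite{kps}, and over a field, triangulation and finiteness of topological types in definable families \cite{vdd}.

Anderson and Bejarano \cite{ab} brought the one-variable condition to continuous logic. They call an expansion of a metric linear order o-minimal if each definable predicate in one variable is a uniform limit of step functions. They describe the definable subsets of the line and prove distality. They also find a noncompact definable set with empty interior, and conclude that some of the standard tools will need a different treatment.

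Their main examples are the theory $\UDLO$ of ultrametric dense linear orders and, in a cyclic version, the real closed metric valued fields of \cite{mvf}. Both can be obtained from a saturated real closed field by identifying points which are very close together. This leaves two basic questions. Is there a structure theory in several variables? And is the new notion really more general than the old one, or does every o-minimal metric structure come from a discrete one by taking a quotient? We show that there is such a theory, and that the new notion is more general in a strong sense.

\subsection{Structure Theorems}

We call a complete metric theory \emph{o-minimal} if all of its models are. A hypothesis on all models is also what \cite{ab} uses for distality. The structure theorems concern o-minimal theories $T$ extending $\MDLO$, the theory of metric dense linear orders.

In \cite[Section 7]{ab}, a predicate is decomposed into predicates which are monotone in one chosen variable. Our first theorem treats all variables simultaneously.

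\begin{thm*}[\ref{thm:mono}, Corollary \ref{cor:functions}]
Every $A$-definable predicate $\phi(x_1,\dots,x_n)$ is a uniform limit of polynomials in $A$-definable predicates which are monotone in every variable.

For every $\varepsilon>0$, every definable function of one variable is piecewise monotone up to $\varepsilon$.
\end{thm*}

The models of $T$ may be totally disconnected, and there may be too few definable functions to bound cells. Both difficulties disappear if we do topology in the type spaces.

\begin{thm*}[\ref{thm:cubes}]
Suppose that the language is countable and $A$ is nonempty and countable. There are $A$-definable predicates $h_n(x_1,\dots,x_n)$, nondecreasing in $x_n$, such that for every $n$,
$$(h_1,\dots,h_n):S_n(A)\to[0,1]^n$$
is a homeomorphism. This property, for all such $A$, characterizes o-minimality.
\end{thm*}

We deduce a cell decomposition theorem (Corollary \ref{cor:cells}). We also show that up to homeomorphism and an error of $\varepsilon$, a definable family of predicates consists of finitely many piecewise linear functions (Theorem \ref{thm:triv}). This gives uniform bounds on persistent Betti numbers (Corollary \ref{cor:betti}).

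\subsection{Examples With No Discrete Counterpart}

Rolin, Speissegger and Wilkie \cite{rsw} showed that two polynomially bounded o-minimal expansions of the real field need not have a common o-minimal expansion. In continuous logic they can always be combined, if one of them is placed on a logarithmic scale and observed with bounded precision.

\begin{thm*}[\ref{thm:amalgam}]
Let $\cP$ and $\cQ$ be o-minimal expansions of the real field, with $\cP$ polynomially bounded. Give $\cP$ the discrete metric, and add the predicate $f(\log x_1,\dots,\log x_n)$ for every $\cQ$-definable Lipschitz function $f:\R^n\to[0,1]$. The resulting metric structure has an o-minimal theory.
\end{thm*}

A quotient of a saturated model gives an o-minimal theory $T(\cP,\cQ)$ extending $\UDLO$. We determine exactly when it comes from a discrete NIP theory.

\begin{thm*}[\ref{thm:criterion}]
The theory $T(\cP,\cQ)$ is interpretable in a discrete NIP theory if and only if the discrete structure $(\cP,\cQ,\exp)$ is NIP.
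\end{thm*}

The main point is that an NIP expansion of $(\R,<,+)$ which defines multiplication up to a bounded error must define it exactly (Proposition \ref{prop:rigid}). So a discrete NIP theory cannot keep the two scales apart. Choosing $\cP$ and $\cQ$ incompatible gives our main theorem.

\begin{thm*}[\ref{thm:main}]
There is an o-minimal theory extending $\UDLO$, in a finite language, which is not interpretable in any discrete NIP theory.
\end{thm*}

Here interpretations may use parameters, infinite tuples, and type-definable domains and equivalence relations. In particular, this theory is distal by \cite{ab}, but is not a hyperimaginary sort of any discrete o-minimal, weakly o-minimal or distal theory. Thus the structure theorems above cannot be obtained by passing to quotients from the classical ones.

\subsection{Related Work}

Anderson and Ben Yaacov \cite{aby}, following observations of Hanson, give NIP metric structures with no distal expansion. That is a different obstruction, since our example is itself distal. Our amalgams resemble the enrichments of real closed valued fields in \cite[Theorem A.8]{hhp}, where weakly o-minimal structure is added to the value group and the residue field.

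The induction in Lemma \ref{lem:boxes} follows an idea from the theory of semi-monotone sets of Basu, Gabrielov and Vorobjov \cite{bgv}. Summing countably many monotone functions to parametrize a chain is a standard device, used in continuous logic in \cite{aby}. Recovering an NIP structure on $\R$ from a Shelah expansion follows Walsberg \cite{walsberg}. The proof of Proposition \ref{prop:rigid} draws on two familiar themes: homomorphisms can be extracted as limits of translates \cite{miller}, and discrete sets with many dilates are wild \cite{ht}.

\section{Continuous Logic Preliminaries}

We refer to \cite{mtfms} for continuous logic. Theories denoted $T$ are complete, $\U$ is a monster model, and parameter sets are small. Definable predicates may use parameters and may take values in any bounded interval. We identify the $A$-definable predicates in $n$ variables with the continuous functions on $S_n(A)$, which always has the logic topology.

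\begin{defn}[{\cite[Sections 3, 4, 6, 7]{ab}}]
A \emph{metric linear order} is a linearly ordered metric space whose open balls are convex. The order is represented by the predicate $r(x,y)$, which is $0$ if $x\le y$ and $d(x,y)$ otherwise. It is a model of $\MDLO$ if, for each point, the distances to the points on either side of it are dense in $[0,1]$. It is a model of $\UDLO$ if in addition $d$ is an ultrametric.

A bounded function on a linear order is \emph{strongly regulated} if for every $\varepsilon>0$, there are finitely many points cutting the order into open intervals on each of which the function varies by at most $\varepsilon$. Equivalently, it is a uniform limit of linear combinations of characteristic functions of intervals. An expansion of a metric linear order is \emph{o-minimal} if every definable predicate in one variable is strongly regulated.
\end{defn}

\begin{fact}[{\cite[Section 3]{ab}}]\label{fact:mlo}
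In a metric linear order, $r(x,y)$ is nondecreasing in $x$ and nonincreasing in $y$, and $r(x,z)\le r(x,y)+r(y,z)$. A model of $\MDLO$ is densely ordered without endpoints, and its metric and order topologies agree.
\end{fact}

It follows that $\max$ is a definable function, as
$$d(z,\max(x,y))=\max(r(x,z),r(y,z))+\min(r(z,x),r(z,y)),$$
and so is $\min$. We can therefore quantify over $[z,z']$, which is the image of $x\mapsto\max(z,\min(x,z'))$, and over nondecreasing tuples.

\begin{lem}\label{lem:saturated}
Let $M$ be an $\aleph_1$-saturated o-minimal structure which either has the discrete metric or satisfies $\MDLO$. Then $\mathrm{Th}(M)$ is o-minimal.
\end{lem}
\begin{proof}
Fix a formula $\phi(x;y)$ with $|x|=1$. For $z\le z'$, the oscillation of $\phi(\cdot\,;y)$ on $(z,z')$ is a definable predicate of $y,z,z'$. This is clear for the discrete metric, and under $\MDLO$ it equals the oscillation on $[z,z']$. The same holds for rays. Let $\delta_k(y)$ be the infimum, over $z_1\le\dots\le z_k$, of the largest oscillation on the $k+1$ resulting open intervals. These definable predicates decrease to $0$ pointwise on $M$, hence uniformly by saturation. So they tend to $0$ in every model of $\mathrm{Th}(M)$. Finally, uniform limits of strongly regulated functions are strongly regulated.
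\end{proof}

We will produce monotone predicates using Nachbin's separation theorem. It is usually stated for partial orders, and extends to preorders by taking a quotient.

\begin{fact}[{\cite[Chapter I]{nachbin}}]\label{fact:nachbin}
Let $\preceq$ be a closed preorder on a compact Hausdorff space $X$, and suppose $p\not\preceq q$. There is a continuous $\preceq$-nondecreasing $f:X\to[0,1]$ with $f(p)=1$ and $f(q)=0$.
\end{fact}

\section{Monotonicity}

In this section $T$ is an o-minimal theory extending $\MDLO$.

For $\sigma\in\{-1,0,1\}^n$ and $a,b\in\U^n$, write $a\le_\sigma b$ if $a_i\le b_i$ when $\sigma_i=1$, $a_i\ge b_i$ when $\sigma_i=-1$, and $a_i=b_i$ when $\sigma_i=0$. For $p,q\in S_n(A)$, write $p\le_\sigma q$ if $a\le_\sigma b$ for some $a\vDash p$ and $b\vDash q$. By applying an automorphism, either realization can be prescribed, so this is a preorder. It is closed, being the image of a closed subset of $S_{2n}(A)$. On $S_1(A)$ we write $\le$ for $\le_1$.

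\subsection{Connected Sets of Types}

\begin{lem}\label{lem:line}
The space $S_1(A)$ is connected, $\le$ is a linear order on it, and its topology is the order topology.
\end{lem}
\begin{proof}
The preorder is clearly total. Suppose $p\le q\le p$. Choose $a\le b\le a'$ with $a,a'\vDash p$ and $b\vDash q$, and an automorphism $\gamma$ over $A$ with $\gamma a=a'$. Then $a\le b\le\gamma a\le\gamma b\le\cdots$. A predicate distinguishing $p$ from $q$ would alternate infinitely often along this sequence, so $p=q$. As the order is closed, the order topology is a Hausdorff topology coarser than the logic topology, and the two agree by compactness.

A clopen subset of $S_1(A)$ gives a $\{0,1\}$-valued definable predicate. There are finitely many points cutting $\U$ into open intervals on which it is constant. It is also continuous for the topology of a dense order, by Fact \ref{fact:mlo}. Hence it is constant.
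\end{proof}

\begin{lem}\label{lem:extensions}
If $A\subseteq B$ and $p\in S_n(A)$, then the set $E_B(p)\subseteq S_n(B)$ of extensions of $p$ is connected.
\end{lem}
\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Let $p'$ be the restriction of $p$ to the first $n-1$ variables. The projection $E_B(p)\to E_B(p')$ is a continuous surjection of compact Hausdorff spaces. Its fiber over $\tp(a/B)$ is the set of extensions to $Ba$ of $p(a,x_n)\in S_1(Aa)$. Restriction of $1$-types is nondecreasing, so this fiber is convex in $S_1(Ba)$, and is connected by Lemma \ref{lem:line}. A closed surjection with connected fibers and connected image has connected domain.
\end{proof}

\begin{lem}\label{lem:boxes}
Let $p\in S_n(A)$, $A\subseteq B$ and $b\in B^n$. For each $i$, impose at most one of the conditions $x_i\le b_i$, $x_i\ge b_i$, $x_i=b_i$. The set of types in $E_B(p)$ satisfying these conditions is connected or empty.
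\end{lem}
\begin{proof}
We induct on the number of inequalities. Suppose there are only equalities $x_i=b_i$, for $i\in J$. If they are consistent with $p$, then together with $p$ they determine a complete type over $A\cup\{b_i:i\in J\}$, and Lemma \ref{lem:extensions} applies.

Otherwise, say one condition is $x_i\le b_i$. Let $X$ be the set obtained by dropping it, and let $X^{\le},X^{\ge},X^{=}$ be the closed subsets given by comparing $x_i$ with $b_i$. By induction, $X$ and $X^=$ are connected or empty. Suppose $X^\le$ is the disjoint union of nonempty closed sets $Y_1,Y_2$. We may assume $X^=\subseteq Y_1$. Then $Y_2$ and $Y_1\cup X^\ge$ disconnect $X$, a contradiction.
\end{proof}

\subsection{The Monotonicity Theorem}

Call a predicate $\psi$ \emph{monotone} if there is $\sigma\in\{-1,1\}^n$ such that $a\le_\sigma b$ implies $\psi(a)\le\psi(b)$ throughout $\U^n$.

\begin{thm}\label{thm:mono}
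The monotone $A$-definable predicates separate the points of $S_n(A)$. Consequently, every $A$-definable predicate is a uniform limit of polynomials in monotone $A$-definable predicates.
\end{thm}
\begin{proof}
Suppose they do not separate $p$ and $q$, and fix $b\vDash q$. We show that for every $\sigma\in\{-1,0,1\}^n$, some $a\vDash p$ satisfies $a\le_\sigma b$. We induct on the number of zeros in $\sigma$. If there are none, this is Fact \ref{fact:nachbin}.

Suppose $\sigma_i=0$, and let $X\subseteq E_{Ab}(p)$ be given by the conditions of $x\le_\sigma b$ in the coordinates other than $i$. By induction, $X$ meets both of the closed sets $x_i\le b_i$ and $x_i\ge b_i$. By Lemma \ref{lem:boxes} it is connected, so it meets their intersection, as required.

For $\sigma=0$ we get $b\vDash p$, so $p=q$. The last statement follows by Stone--Weierstrass.
\end{proof}

Say that $f$ is \emph{monotone up to $\varepsilon$} on a set $I$ if either $r(f(x),f(x'))\le\varepsilon$ for all $x\le x'$ in $I$, or $r(f(x'),f(x))\le\varepsilon$ for all $x\le x'$ in $I$.

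\begin{cor}\label{cor:functions}
An $A$-definable function $f:\U\to\U$ is monotone on the realizations of each $p\in S_1(A)$. For every $\varepsilon>0$, $\U$ can be partitioned into finitely many intervals on which $f$ is monotone up to $\varepsilon$.
\end{cor}
\begin{proof}
The pairs $(a,f(a))$ with $a\vDash p$ realize a single type $q(x,y)$. If $f$ is not monotone on $p$, there are realizations $a_1<a_2<a_3$ with $f(a_2)$ strictly above, or strictly below, both $f(a_1)$ and $f(a_3)$. Say it is above $c=\max(f(a_1),f(a_3))$. By Lemma \ref{lem:boxes}, the extensions of $q$ to $Aa_2c$ with $y\le c$ form a connected set. It meets $x<a_2$ and $x>a_2$, hence also $x=a_2$. This gives $f(a_2)\le c$, a contradiction.

By compactness, each $p$ has an open neighborhood on whose realizations $f$ is monotone up to $\varepsilon$. Since $S_1(A)$ is a compact connected linear order, there are types $p_1<\dots<p_k$ dividing it into closed intervals, each contained in one such neighborhood. Cut $\U$ at one realization of each $p_j$.
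\end{proof}

\section{Cell Decomposition}

In this section $T$ extends $\MDLO$ and the language is countable. Any definable predicate involves only countably many symbols and parameters, so the results can be applied in any language by taking a reduct.

\subsection{Coordinates on Type Spaces}

\begin{defn}
A \emph{coordinate system} over $A$ is a sequence of $A$-definable predicates $h_n(x_1,\dots,x_n)$, $n\ge1$, such that $h_n$ is nondecreasing in $x_n$ and $(h_1,\dots,h_n):S_n(A)\to[0,1]^n$ is a homeomorphism.
\end{defn}

Note that then $h_n(a,\cdot)$ maps $\U$ onto $[0,1]$ for each $a\in\U^{n-1}$. Also, if $b\in\U^m$, the predicates $h_{m+n}(b,x_1,\dots,x_n)$ form a coordinate system over $Ab$.

\begin{thm}\label{thm:cubes}
The theory $T$ is o-minimal if and only if there is a coordinate system over every nonempty countable set.
\end{thm}
\begin{proof}
Suppose $T$ is o-minimal, and let $A$ be nonempty and countable. Let $\pi:S_{n+1}(A)\to S_n(A)$ be the projection, and $\sigma=(0,\dots,0,1)$. The fiber of $\pi$ over $\tp(a/A)$, ordered by $\le_\sigma$, is $S_1(Aa)$. By Lemma \ref{lem:line} it is a connected linear order. It has more than one point, as $A$ is nonempty.

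By Fact \ref{fact:nachbin}, the set of pairs with $p\not\le_\sigma q$ is covered by the open sets $\{(p,q):f(p)>f(q)\}$, where $f:S_{n+1}(A)\to[0,1]$ is continuous and $\le_\sigma$-nondecreasing. By second countability, countably many such functions $f_k$ suffice. Then $f=\sum_k2^{-k}f_k$ is an $A$-definable predicate which is strictly increasing on every fiber. The predicates $\alpha(x)=\inf_yf(x,y)$ and $\beta(x)=\sup_yf(x,y)$ are continuous on $S_n(A)$, and $\alpha<\beta$ everywhere. Set
$$h_{n+1}(x,y)=\frac{f(x,y)-\alpha(x)}{\beta(x)-\alpha(x)}.$$
Each fiber is compact and connected, so $h_{n+1}$ maps it bijectively onto $[0,1]$. Thus $(\pi,h_{n+1}):S_{n+1}(A)\to S_n(A)\times[0,1]$ is a continuous bijection, hence a homeomorphism. We conclude by induction.

Conversely, a predicate in one variable on $\U$ is definable over some nonempty countable set, so equals $g\circ h_1$ for a continuous $g$. Choose $c_j\in\U$ with $h_1(c_j)=j/k$, for $0<j<k$. On each of the resulting intervals $h_1$ varies by at most $1/k$. As $g$ is uniformly continuous, $g\circ h_1$ is strongly regulated. Now apply Lemma \ref{lem:saturated}.
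\end{proof}

For the rest of the section $T$ is o-minimal and $A$ is nonempty and countable.

\subsection{Cells}

Cells cannot in general be bounded by graphs of definable functions. In $\UDLO$, algebraic closure is metric closure \cite[Section 4]{ab}, so no definable function sends each $x$ to a point at distance about $1/2$ from $x$. We use level sets of predicates instead.

\begin{defn}
The only \emph{cell decomposition} of $\U^0$ is $\{\U^0\}$. A cell decomposition of $\U^{n+1}$ over $A$ is a partition into the sets
$$\{(a,b):a\in C,\ h(a,b)\in J\},\qquad C\in\mathcal C,\ J\in\mathcal J,$$
where $\mathcal C$ is a cell decomposition of $\U^n$ over $A$, $\mathcal J$ is a finite partition of $[0,1]$ into points and open intervals, and $h$ is an $A$-definable predicate such that each $h(a,\cdot)$ is a nondecreasing surjection onto $[0,1]$.
\end{defn}

\begin{cor}\label{cor:cells}
Given $\varepsilon>0$ and finitely many $A$-definable predicates on $\U^n$, there is a cell decomposition over $A$ such that each predicate varies by at most $\varepsilon$ on each cell. The corresponding subsets of $S_n(A)$ can be taken to be the open cells of a regular CW decomposition.
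\end{cor}
\begin{proof}
In a coordinate system the predicates are uniformly continuous functions on $[0,1]^n$. Take the relatively open faces of a sufficiently fine grid.
\end{proof}

\subsection{Triangulation in Families}

Enlarging the parameter set changes the type space. However, it changes the topological type of a predicate by an arbitrarily small amount.

\begin{lem}\label{lem:basechange}
Let $B\supseteq A$ be countable, and choose coordinate systems over $A$ and $B$. In these coordinates, the restriction map $S_n(B)\to S_n(A)$ is a uniform limit of homeomorphisms of $[0,1]^n$.
\end{lem}
\begin{proof}
Write the map as $t\mapsto(\rho_1(t),\dots,\rho_n(t))$. Then $\rho_i$ depends only on $t_1,\dots,t_i$. Fix $t_1,\dots,t_{i-1}$ and a tuple realizing the corresponding type. Both $t_i$ and $\rho_i$ are nondecreasing surjective functions of the next variable $x_i$, so $\rho_i$ is a nondecreasing surjective function of $t_i$. For $0<\lambda\le1$, it follows that $(1-\lambda)\rho_i+\lambda t_i$ is an increasing bijection of $[0,1]$ in the variable $t_i$. Hence $(1-\lambda)\rho+\lambda\,\mathrm{id}$ is a continuous bijection of the cube. Let $\lambda\to0$.
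\end{proof}

\begin{thm}\label{thm:triv}
Let $\phi(x;y)$ be $A$-definable, with $|x|=n$ and $|y|=m$, and let $\varepsilon>0$. There are piecewise linear functions $g_1,\dots,g_k:[0,1]^n\to\R$ with the following property. For every $b\in\U^m$ and every countable $B\supseteq Ab$, there are $j$ and a homeomorphism $u:[0,1]^n\to S_n(B)$ such that $|\phi(u(t);b)-g_j(t)|<\varepsilon$ for all $t$.
\end{thm}
\begin{proof}
Take coordinates over $A$, listing the variables $y$ first. Then $\phi$ becomes a continuous function $g(s,t)$ on $[0,1]^m\times[0,1]^n$. The functions $g(s,\cdot)$ form a compact set in the supremum norm, so each is at distance less than $\varepsilon/2$ from one of finitely many piecewise linear functions $g_j$.

Let $s$ be the coordinates of $b$. In the induced coordinates over $Ab$, the predicate $\phi(x;b)$ is $g(s,\cdot)$. In coordinates over $B$, it is $g(s,\rho(\cdot))$, where $\rho$ is the restriction map. By Lemma \ref{lem:basechange}, this is within $\varepsilon/2$ of $g(s,\rho'(\cdot))$ for a homeomorphism $\rho'$. Take $u=(\rho')^{-1}$.
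\end{proof}

A strongly regulated function may cross a level infinitely often, but it crosses a band of positive width only finitely often. Here is the corresponding statement in higher dimensions.

\begin{cor}\label{cor:betti}
For $\phi$ and $\varepsilon$ as above, there is $K$ such that for all $b$, all countable $B\supseteq Ab$, and all $s\in\R$, the inclusion
$$\{p\in S_n(B):\phi(p;b)\le s\}\subseteq\{p\in S_n(B):\phi(p;b)\le s+\varepsilon\}$$
induces a map of rank at most $K$ on total singular homology over any field.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:triv} with $\varepsilon/2$. The inclusion factors through a copy of $\{g_j\le s+\varepsilon/2\}$. Fix a triangulation on whose simplices $g_j$ is affine. Every sublevel set of $g_j$ deformation retracts onto a subcomplex, so the number of simplices bounds the rank.
\end{proof}

\section{Amalgams of o-Minimal Structures}

For the rest of the paper, $\cP$ and $\cQ$ are discrete o-minimal expansions of the real field, and $\cP$ is polynomially bounded. We assume that their languages name all sets definable with parameters. Let $\R^*$ be a monster model of the structure on $\R$ with all relations, with standard part map $\st$. Let $v$ be the valuation on $\R^*$ whose valuation ring is the convex hull of $\R$.

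Let $\Lambda$ be the field of all $\lambda\in\R$ such that $x\mapsto x^\lambda$ is $\cP$-definable on $(0,\infty)$. If $K$ is a $\cP$-elementary substructure of $\R^*$, then $\R\subseteq K$ and the value group $vK$ is a $\Lambda$-vector space. Write $K\langle b\rangle$ for the $\cP$-definable closure of $Kb$. We need the following case of the valuation inequality.

\begin{fact}[{\cite[Section 5]{tconvex}}]\label{fact:valuation}
For $K$ as above and $b\in\R^*$, $\dim_\Lambda(vK\langle b\rangle/vK)\le1$.
\end{fact}

\subsection{Expanding the Real Field}

\begin{defn}
Let $\mathcal F$ be the set of $\cQ$-definable Lipschitz functions $f:\R^n\to[0,1]$, for all $n$. Let $\cA(\cP,\cQ)$ be the metric structure on $\R$ with the discrete metric, the characteristic functions of all $\cP$-definable sets, and the predicates $f(\log x_1,\dots,\log x_n)$ for $f\in\mathcal F$. The latter are set to $0$ unless all $x_i$ are positive.
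\end{defn}

Taking standard parts of these predicates makes $\R^*$ into a metric structure $N$. By induction on formulas, if a formula defines the function $g$ on $\R^n$, it defines $\st g^*$ on $N$. So $N$ is an elementary extension of $\cA(\cP,\cQ)$, and it inherits the saturation of $\R^*$.

For small tuples $\alpha,\beta$ from $\R^*$ with the same index set, write $\alpha\approx\beta$ if $\st f$ agrees on corresponding finite subtuples for all $f\in\mathcal F$. This holds, for instance, when they have the same $\cQ$-type.

\begin{lem}\label{lem:approx}
Suppose $\alpha\approx\beta$.
\begin{enumerate}
\item For every $\alpha'\in\R^*$ there is $\beta'\in\R^*$ with $\alpha\alpha'\approx\beta\beta'$.
\item The relation persists if we apply the same list of real linear forms to both tuples, or add infinitesimals to their entries.
\item If $\alpha_i-\alpha_j$ is positive and infinite, then $\beta_i>\beta_j$.
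\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $f_1,\dots,f_k\in\mathcal F$ and $c_j=\st f_j(\alpha,\alpha')$. The function $g(u)=\inf_w\max_j|f_j(u,w)-c_j|$ belongs to $\mathcal F$. So $\st g(\beta)=\st g(\alpha)=0$, and saturation gives $\beta'$. Part (2) holds because the members of $\mathcal F$ are Lipschitz and $\mathcal F$ is closed under linear substitutions. For (3), use $\min(1,\max(0,u-w))$.
\end{proof}

\begin{thm}\label{thm:amalgam}
The theory of $\cA(\cP,\cQ)$ is o-minimal.
\end{thm}
\begin{proof}
Call a $\cP$-isomorphism $\iota:K\to K'$ between small $\cP$-elementary substructures of $\R^*$ \emph{good} if $(\log a)_{a\in K^{>0}}\approx(\log\iota a)_{a\in K^{>0}}$. Good maps preserve the atomic formulas of $N$.

Let $\iota$ be good, and let $\iota':K\langle b\rangle\to K'\langle b'\rangle$ be a $\cP$-isomorphism extending it. We first check that $\iota'$ is good in each of two situations:
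\begin{itemize}
\item[(a)] $vK\langle b\rangle=vK$;
\item[(b)] some positive $e\in K\langle b\rangle$ has $v(e)\notin vK$ and
$$\big((\log a)_{a\in K^{>0}},\log e\big)\approx\big((\log\iota a)_{a\in K^{>0}},\log\iota'e\big).$$
\end{itemize}
The residue field of $K\langle b\rangle$ is $\R$, which lies in $K$. So in case (b), by Fact \ref{fact:valuation}, each positive $c\in K\langle b\rangle$ has the form $ae^\lambda(1+\mu)$, with $a\in K^{>0}$, $\lambda\in\Lambda$ and $\mu$ infinitesimal. Then $\iota'c=(\iota a)(\iota'e)^\lambda(1+\iota'\mu)$, and $\iota'\mu$ is infinitesimal. Up to infinitesimals, $\log c$ is $\log a+\lambda\log e$ and $\log\iota'c$ is $\log\iota a+\lambda\log\iota'e$. Thus $\iota'$ is good by Lemma \ref{lem:approx}(2). Case (a) is the same, without the factor $e^\lambda$.

Next, $\iota$ has a good extension to $K\langle b\rangle$ for every $b$. If $vK\langle b\rangle=vK$, any $\cP$-elementary extension works. Otherwise choose a positive $e\in K\langle b\rangle$ with $v(e)\notin vK$. By exchange, $K\langle e\rangle=K\langle b\rangle$. Apply Lemma \ref{lem:approx}(1) with $\alpha'=\log e$, and let $e'=\exp\beta'$. For each $a\in K^{>0}$, the difference $\log e-\log a$ is infinite. By Lemma \ref{lem:approx}(3), $e'$ realizes the image under $\iota$ of the cut of $e$. By o-minimality of $\cP$, $\iota$ extends by $e\mapsto e'$, and (b) applies. Inverses of good maps are good, so the good maps form a back-and-forth system. They are therefore elementary in $N$.

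Now let $K$ be a small elementary substructure of $\R^*$ in the full language, and let $b,b'\notin K$ realize the same cut over $K$. Let $\iota':K\langle b\rangle\to K\langle b'\rangle$ be the $\cP$-isomorphism over $K$ sending $b$ to $b'$. For every positive $e\in K\langle b\rangle\setminus K$, the elements $e$ and $\iota'e$ realize the same cut over $K$. Since $\log K^{>0}=K$, so do their logarithms, which therefore have the same $\cQ$-type over $K$. Hence (a) or (b) applies, and $b,b'$ have the same type over $K$ in $N$.

So the characteristic functions of points of $K$ and of intervals with endpoints in $K\cup\{\pm\infty\}$ separate $S_1(K)$. Their linear span is a unital algebra, so by Stone--Weierstrass every $K$-definable predicate in one variable is strongly regulated. Every countable set lies in such a $K$. Thus $N$ is o-minimal, and Lemma \ref{lem:saturated} finishes the proof.
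\end{proof}

\subsection{The Ultrametric Quotient}

Fix a positive infinitesimal $\tau\in N$, and let
$$\|x\|=\inf\big(\{1\}\cup\{2^{-q}:q\in\Q^{>0},\ |x|\le\tau^q\}\big).$$
This is a uniform limit of $\tau$-definable step functions. It is nondecreasing in $|x|$, and $\|\tau^q\|=2^{-q}$ for $q>0$. As $2\tau^q<\tau^{q'}$ for $q'<q$, we have $\|x+y\|\le\max(\|x\|,\|y\|)$. If $\|x\|<1$, then $x$ is infinitesimal.

Let $N_\tau$ be the quotient of $N$ by the pseudometric $d(x,y)=\|x-y\|$. It is complete by saturation, and with the induced order it is a model of $\UDLO$. Give it a symbol for every $[0,1]$-valued $\tau$-definable predicate of $N$ which factors through the quotient. These are uniformly continuous by compactness. Distinct reals are at distance $1$, so we regard $\R$ as a subset of $N_\tau$. Let $T(\cP,\cQ)=\mathrm{Th}(N_\tau)$.

\begin{cor}\label{cor:quotient}
The theory $T(\cP,\cQ)$ is an o-minimal extension of $\UDLO$.
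\end{cor}
\begin{proof}
Every formula of $N_\tau$ pulls back to a definable predicate of $N$, so $N_\tau$ is saturated. If the pullback of a predicate in one variable varies by at most $\varepsilon$ on $(c,c')$, then the predicate does so on the open interval between the images of $c$ and $c'$. The same holds for rays. Apply Theorem \ref{thm:amalgam} and Lemma \ref{lem:saturated}.
\end{proof}

\section{Interpretations in Discrete Theories}

We use a generous notion of interpretation. It includes the usual interpretations of continuous logic, with or without parameters, but does not require the domain to be definable.

\begin{defn}\label{defn:interp}
A metric theory $T$ is \emph{interpretable} in a discrete theory with monster model $\mathbb V$ if there are a small set $C$, a $C$-type-definable set $X$ of possibly infinite tuples from $\mathbb V$, and a surjection $\rho$ from $X$ onto some $M\vDash T$, such that for every formula $\psi$, the value $\psi^M(\rho a_1,\dots,\rho a_n)$ is a continuous function of $\tp(a_1,\dots,a_n/C)$.
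\end{defn}

Note that $M$ inherits the saturation of $\mathbb V$.

\subsection{Approximate Multiplication}

The following result, which is entirely in discrete logic, is the source of the obstruction.

\begin{prop}\label{prop:rigid}
Let $\mathcal L$ be an NIP expansion of $(\R,<,+)$. Suppose that $\mathcal L$ defines a function $F(q,p,u)$, for $q>0$ and $p,u\in[0,q]$, which is nondecreasing in $u$ and satisfies $|F(q,p,u)-pu/q|\le C$ for a constant $C$. Then $\mathcal L$ defines multiplication.
\end{prop}
\begin{proof}
We first show that the error is almost constant on some long intervals.

\begin{claim}
For all $s\in[0,1]$ and $H,\delta>0$, there are $q\ge H$ and $a\in[0,q-H]$ such that
$$|F(q,sq,a+h)-F(q,sq,a)-sh|\le\delta\quad\text{for all }h\in[0,H].$$
\end{claim}
\begin{proof}[Proof of the claim]
Suppose this fails for $s,H,\delta$. Put $\eta=\delta/8$, $H'=H+2\eta$, and $c_q(u)=F(q,sq,u)-su$. Then $|c_q|\le C$, and by monotonicity,
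\begin{equation}\label{eq:slow}
c_q(u')\ge c_q(u)-(u'-u)\quad\text{for }u\le u'.
\end{equation}
Let $B_q$ be the set of $w\in[0,q-H']$ such that $c_q(w+h)-c_q(w)>4\eta$ for some $h\in\eta\N\cap[0,H']$. There are finitely many such $h$, and the inequality says $F(q,sq,w+h)-F(q,sq,w)>sh+4\eta$. So all the sets $B_q$ are defined by instances of one formula.

Let $L=(2C/\eta+3)(H'+\eta)$. We show that every closed interval $J\subseteq[0,q]$ of length $L$ contains an interval of length $\eta$ inside $B_q$, and one disjoint from $B_q$.

For the first, start at $\min J+\eta$. By assumption, we can repeatedly move right by at most $H$ so that $c_q$ changes by more than $8\eta$. It can fall at most $2C/\delta$ times in a row. So one of the first $\lfloor2C/\delta\rfloor+1$ moves, say from $u$ to $u'$, raises $c_q$ by more than $8\eta$. Choose $h\in\eta\N$ with $u'-u+\eta\le h\le u'-u+2\eta$. For $w\in[u-\eta,u]$ we have $w+h\in[u',u'+2\eta]$, so by (\ref{eq:slow}),
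$$c_q(w+h)-c_q(w)\ge(c_q(u')-2\eta)-(c_q(u)+\eta)>4\eta.$$
Thus $[u-\eta,u]\subseteq B_q$.

For the second, start at $\min J$, and for as long as possible move right by at most $H'+\eta$ so as to raise $c_q$ by more than $\eta$. After at most $2C/\eta$ moves we reach $u$ with $c_q\le c_q(u)+\eta$ on $[u,u+H'+\eta]$. For $w\in[u,u+\eta]$ and $0\le h\le H'$, (\ref{eq:slow}) gives $c_q(w+h)-c_q(w)\le2\eta$. Thus $[u,u+\eta]$ misses $B_q$. By the choice of $L$, all points used in both arguments lie in $J$.

We now obtain the independence property. Fix an integer $k>4C/\eta$. Given $m$, let $\lambda_j=L(2L/\eta)^{j-1}$ for $1\le j\le m$, and let $q=k\lambda_m$. For $E\subseteq\{1,\dots,m\}$, choose closed intervals $[0,1]=I_0\supseteq I_1\supseteq\dots\supseteq I_m$ such that $\lambda_jI_j$ is the middle half of an interval of length $\eta$, which is inside $B_q$ if $j\in E$ and disjoint from $B_q$ otherwise. This is possible because at each stage $\lambda_jI_{j-1}$ is a subinterval of $[0,q]$ of length $L$. For $t\in I_m$,
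$$|F(q,tq,k\lambda_j)/k-t\lambda_j|\le C/k<\eta/4,$$
so $F(q,tq,k\lambda_j)/k\in B_q$ if and only if $j\in E$. Division by $k$ is definable, and $k$ does not depend on $m$. So the sets $\{u:F(q,p,u)/k\in B_q\}$ belong to one definable family and shatter arbitrarily large finite sets, contradicting NIP.
\end{proof}

Let $s\in[0,1]$, $x\ge0$ and $H=1+x$. We claim that $y=sx$ if and only if for every $\delta>0$, there are $q\ge H$, $p\in[0,q]$ and $a\in[0,q-H]$ such that $G(h)=F(q,p,a+h)-F(q,p,a)$ satisfies
$$|G(1)-s|\le\delta,\qquad|G(x)-y|\le\delta,\qquad|G(h+h')-G(h)-G(h')|\le\delta,$$
the last for all $h,h'\ge0$ with $h+h'\le H$. The forward direction follows from the claim. Conversely, these functions take values in $[0,H+2C]$ on $[0,H]$, so they have a pointwise ultralimit as $\delta\to0$. The limit is nondecreasing and additive on $[0,H]$, hence linear. It sends $1$ to $s$ and $x$ to $y$, so $y=sx$.

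This condition is first-order, so multiplication is definable on $[0,1]\times[0,\infty)$. For $s>1$ and $x,y\geq 0$, we have $y=sx$ if and only if some $s'\in[0,1]$ has $s's=1$ and $s'y=x$. Changes of sign give the rest.
\end{proof}

\subsection{Recovering the Reals}

We now extract a discrete structure on $\R$ from an interpretation of $T(\cP,\cQ)$.

\begin{fact}[\cite{shelah}]\label{fact:shelah}
The expansion of a discrete NIP structure by all externally definable sets is NIP.
\end{fact}

Below, $\dist$ is distance in the supremum norm, and $\log^+x=\log\max(x,1)$, applied coordinatewise. For a nonempty closed $\cP$-definable $Z\subseteq\R^n$ and a nonempty $\cQ$-definable $W\subseteq[0,\infty)^n$, consider the predicates on $N$ given by
$$\psi_Z(x)=\|\dist(x,Z^*)\|,\qquad\chi_W(x)=\st\min\big(1,\dist(\log^+x,W^*)\big).$$
Both are $1$-Lipschitz for $d$. For $\chi_W$, this is because $d(x,x')<1$ makes $\log^+x-\log^+x'$ infinitesimal. So both belong to the language of $N_\tau$. Let $Z_+$ and $Z_-$ be the half-spaces $x_1\le x_2+x_3$ and $x_1\ge x_2+x_3$.

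\begin{lem}\label{lem:reals}
Let $T_0$ be the reduct of $T(\cP,\cQ)$ to the order and finitely many predicates $\psi_Z$ and $\chi_W$, including $\psi_{Z_+}$ and $\psi_{Z_-}$. Suppose $T_0$ is interpretable in a discrete NIP theory. Then some discrete NIP structure on $\R$ defines each of these sets $Z$, and for each of these $W$, a set $V\subseteq[1,\infty)^n$ with
$$W\subseteq\log V\subseteq\{u:\dist(u,W)\le1\}.$$
\end{lem}
\begin{proof}
Let $\mathbb V,X,\rho,M$ be as in Definition \ref{defn:interp}. By saturation, there is a partial elementary map from $\R\subseteq N_\tau$ into $M$, which we treat as an inclusion. Choose a preimage $\tilde c\in X$ of each $c\in\R$.

Let $\psi$ range over the given predicates $\psi_Z$ and $\chi_W$. Define a closed set $D_\psi\subseteq\R^n$ to be $Z$ in the first case, and $\{x:\dist(\log^+x,W)\le1\}$ in the second. Let
$$\psi^\square(c,c')=\inf_x\psi\big(\max(c,\min(x,c'))\big),$$
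with the operations taken coordinatewise. For $c\le c'$, this is the infimum of $\psi$ on the box $[c,c']$. Lifting to $N$ and taking standard parts, we see that
\begin{equation}\label{eq:box}
\text{for real }c\le c',\text{ if }\psi^\square(c,c')<1\text{ then the real box }[c,c']\text{ meets }D_\psi.
\end{equation}

By compactness, there are discrete formulas $\theta_\psi$ such that on $X^n$, $\psi\circ\rho=0$ implies $\theta_\psi$, and $\theta_\psi$ implies $\psi\circ\rho<1/2$. Let $\theta(y,y')$ be such a formula for $r$, and write $\theta_\pm$ for the formulas chosen for $\psi_{Z_\pm}$. Since $\min(\psi_{Z_+},\psi_{Z_-})=0$, we may replace $\theta_-$ with $\theta_-\vee\neg\theta_+$. Thus $\theta_+\vee\theta_-$ holds everywhere.

When all variables range over $X$, the following hold:
\begin{itemize}
\item[(i)] $\theta(c,y)$ or $\theta(y,c)$;
\item[(ii)] if $\theta(c,y)$ and $\theta(y,c')$, then $r(\rho c,\rho c')<1$;
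\item[(iii)] if $\theta_\psi(y_1,\dots,y_n)$, and $\theta(c_i,y_i)$ and $\theta(y_i,c_i')$ for all $i$, then $\psi^\square(\rho c,\rho c')<1$.
\end{itemize}
Here (ii) follows from Fact \ref{fact:mlo}. For (iii), use that $\psi$ is $1$-Lipschitz, and that in any metric linear order, $d(x,\max(c,\min(x,c')))\le\max(r(c,x),r(x,c'))$.

The failure of each statement is a type-definable condition. By compactness, all three remain true when the variables $y$ range over some definable set $Y\supseteq X$, while $c$ and $c'$ stay in $X$. Only finitely many coordinates occur in $Y$, $\theta$ and the $\theta_\psi$. We project onto those coordinates, and so regard $Y$ as a definable set of finite tuples.

Fix a nonprincipal ultrafilter on $\N$. Let $Y_0$ be the set of $y\in Y$ such that $\theta(\widetilde{-k},y)\wedge\theta(y,\tilde k)$ for almost all $k$. It is externally definable, with parameters in the ultrapower, and contains every $\tilde c$. For $y\in Y_0$, the sets $\{c\in\R:\theta(\tilde c,y)\}$ and $\{c\in\R:\theta(y,\tilde c)\}$ are nonempty. By (i) they cover $\R$. By (ii), every element of the first is at most every element of the second, since distinct reals are at distance $1$. Let $s(y)$ be their common endpoint. Then $s(\tilde c)=c$, and for reals $c<s(y)<c'$ we have $\theta(\tilde c,y)$ and $\theta(y,\tilde c')$. Applying (iii) and (\ref{eq:box}) to arbitrarily small boxes gives
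\begin{equation}\label{eq:st}
\theta_\psi(y_1,\dots,y_n)\implies(s(y_1),\dots,s(y_n))\in D_\psi\qquad\text{for }y_i\in Y_0.
\end{equation}

Let $y,y'\in Y_0$, and apply (\ref{eq:st}) to $\theta_\pm$. If $s(y)\le s(y')$, then for every real $e>0$, $\theta_-(y,y',\tilde e)$ fails, so $\theta_+(y,y',\tilde e)$ holds. If $s(y)>s(y')$, then $\theta_+(y,y',\tilde e)$ fails for all small $e>0$. Taking $e=1/k$ and using the ultrafilter again, the relation $s(y)\le s(y')$ is externally definable.

Thus $s:Y_0\to\R$ identifies $\R$ with an interpretable set in the expansion of $\mathbb V$ by externally definable sets. By Fact \ref{fact:shelah}, the induced structure on $\R$ is NIP. It defines the image under $s$ of $\theta_\psi(Y_0^n)$. This set contains all real zeros of $\psi$, and by (\ref{eq:st}) it is contained in $D_\psi$. For $\psi_Z$ it is therefore $Z$. For $\chi_W$, its intersection with $[1,\infty)^n$ is the required $V$.
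\end{proof}

\begin{prop}\label{prop:merge}
Let $Z_1,\dots,Z_k$ be nonempty closed $\cP$-definable sets, and let $D_1,\dots,D_l$ be nonempty compact $\cQ$-definable subsets of unit cubes. There is a reduct $T_0$ of $T(\cP,\cQ)$ to a finite language containing the order, such that if $T_0$ is interpretable in a discrete NIP theory, then
$$(\R,+,\cdot,\exp,Z_1,\dots,Z_k,D_1,\dots,D_l)$$
is NIP.
\end{prop}
\begin{proof}
In Lemma \ref{lem:reals}, let the sets $Z$ be the $Z_i$, the half-spaces $Z_\pm$, and the graphs of addition and multiplication. Let the sets $W$ be
$$W_0=\{(q,p,u,pu/q):q>0,\ p,u\in[0,q]\},\qquad W_j=\{(q,qz):q>0,\ z\in D_j\}$$
for $1\le j\le l$. We get an NIP expansion $\mathcal R$ of the real field, defining the $Z_i$ and corresponding sets $V_0,\dots,V_l$.

Use $\log$ to transport the structure induced by $\mathcal R$ on $\R^{>0}$ to a structure $\mathcal L$ on $\R$. This is an NIP expansion of $(\R,<,+)$ defining $\log V_0$. For $q>0$ and $p,u\in[0,q]$, let
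$$F(q,p,u)=\sup\{w:(q,p,u',w)\in\log V_0\text{ for some }u'\in[0,u]\}.$$
On this convex domain, the three partial derivatives of $pu/q$ are bounded in absolute value by $1$. Hence $pu/q\le F(q,p,u)\le pu/q+4$. By Proposition \ref{prop:rigid}, $\mathcal L$ defines multiplication.

This means that $\mathcal R$ defines $(x,y)\mapsto\exp(\log x\cdot\log y)$ on positive reals. The derivative of this function with respect to $x$, at $x=1$, is $\log y$. So $\mathcal R$ defines $\log$ and $\exp$, and with them the sets $\log V_j$.

If $(q,u)\in\log V_j$, with $j\geq 1$ and $q>0$, then $\dist(u/q,D_j)\le2/q$. Also $W_j\subseteq\log V_j$. Hence $z\in D_j$ if and only if for every $\delta>0$, some $(q,u)\in\log V_j$ has $q>1/\delta$ and $\dist(u/q,z)<\delta$. Thus $\mathcal R$ defines each $D_j$.
\end{proof}

\begin{thm}\label{thm:criterion}
The theory $T(\cP,\cQ)$ is interpretable in a discrete NIP theory if and only if $(\cP,\cQ,\exp)$ is NIP.
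\end{thm}
\begin{proof}
A set definable in an o-minimal expansion of the real field is a Boolean combination of closed definable sets. Using a semialgebraic homeomorphism $\R\to(0,1)$, it is therefore definable over the field from finitely many compact definable subsets of a unit cube. Each formula of $(\cP,\cQ,\exp)$ uses finitely many symbols, so the forward direction follows from Proposition \ref{prop:merge}.

Conversely, approximating connectives by polynomials shows that every formula of $\cA(\cP,\cQ)$ is a uniform limit of bounded functions definable in $(\cP,\cQ,\exp)$. So the quotient map $\R^*\to N_\tau$ is an interpretation in the theory of that structure, over $\tau$.
\end{proof}

\subsection{The Example}

It remains to choose $\cP$ and $\cQ$.

\begin{fact}[{\cite[Theorems 1 and 2]{rsw}}]\label{fact:rsw}
For every $C^\infty$ function $f:\R^2\to\R$, there are continuous $f_1,f_2:[0,1]^2\to\R$ with $f=f_1+f_2$ on $[0,1]^2$, such that each structure $(\R,+,\cdot,f_i)$ is o-minimal and polynomially bounded.
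\end{fact}

\begin{thm}\label{thm:main}
There is an o-minimal theory extending $\UDLO$, in a finite language, which is not interpretable in any discrete NIP theory.

There is also an expansion of the real field by real-valued predicates, with the discrete metric, whose theory is o-minimal and is not interpretable in any discrete NIP theory.
\end{thm}
\begin{proof}
Let $E\subseteq\R^2$ consist of the two coordinate axes and the points $(1/i,1/j)$, for positive integers $i,j$ such that the $i$th binary digit of $j$ is $1$. This set is closed, so it is the zero set of a $C^\infty$ function $f$. Take $f_1,f_2$ from Fact \ref{fact:rsw}, and let $\cP=(\R,+,\cdot,f_1)$ and $\cQ=(\R,+,\cdot,f_2)$. The discrete formula $f_1(x,y)+f_2(x,y)=0$ has the independence property.

Apply Proposition \ref{prop:merge} to the graph of $f_1$ and an affine copy of the graph of $f_2$ inside $[0,1]^3$. The resulting theory $T_0$ has a finite language and is not interpretable in any discrete NIP theory. By Corollary \ref{cor:quotient}, it is an o-minimal extension of $\UDLO$.

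For the second statement, take $\cA(\cP,\cQ)$, whose theory is o-minimal by Theorem \ref{thm:amalgam}. Given an interpretation of this theory, the interpreted model contains a realization of the type of $\tau$. Naming a preimage of it and composing with the quotient map gives an interpretation of $T(\cP,\cQ)$, and hence of $T_0$. So the interpreting theory is not NIP.
\end{proof}

\end{document}
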